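\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tp}{\widetilde{\varphi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\allowdisplaybreaks

\title{\bf A strong invariance principle and general laws of the iterated logarithm for supercritical non-local spatial branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
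\maketitle

\begin{abstract}
Let $X$ be a supercritical non-local branching Markov process or superprocess with moments of some order $p>2$, whose mean semigroup $T_t$ has Perron--Frobenius behaviour with principal eigenvalue $\lambda>0$. We couple $\e^{-\lambda t/2}\langle f,X_t\rangle$ with $\sqrt W G_t(f)$, where $W$ is the limit of the principal martingale and $G$ is an explicit Gaussian process. Nothing is assumed about the rest of the spectrum. The almost sure error is $O(\log t)$ when $T_tf=O(\e^{\lambda t/2})$, and it is exponentially small when $T_tf$ grows at a smaller exponential rate. The coupling holds for every test function at integer times. It holds in continuous time, and uniformly, for regular families of test functions. We deduce a law of the iterated logarithm with exact normalisation that allows continuous spectrum on the critical line $\re z=\lambda/2$. The familiar three regimes turn out to be incomplete. The critical factor $\sqrt{\log\log t}$ can be replaced by $(\log t)^\alpha$ for any $\alpha\in(0,1/2]$, and the population size of a catalytic branching random walk on $\mathbb Z$ can fluctuate on the scale $\e^{\lambda t/2}\log t$.
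\end{abstract}

\section{Introduction}

We study the almost sure behaviour of $\langle f,X_t\rangle=\int f\,\ud X_t$, where $X$ is a supercritical branching Markov process or superprocess and the test function $f$ need not be related to any eigenfunction. To first order, this quantity is a multiple of $\e^{\lambda t}W$. Central limit theorems for the next order are known in considerable generality; see \cite{AH,DH,Janson,RSZ,Y25,Y26}.

The model for almost sure results is due to Heyde \cite{Heyde} and Heyde and Leslie \cite{HL}. If $(Z_n)$ is a Galton--Watson process with mean $m>1$ and finite variance, and $W=\lim m^{-n}Z_n$, then
\[
\limsup_{n\to\infty}\frac{Z_n-m^nW}{\sqrt{2m^n\log n}}=\sqrt{\frac{\Var Z_1}{m^2-m}\,W}\qquad\text{a.s.}
\]
Asmussen \cite{Asmussen} extended this law of the iterated logarithm (LIL) to finitely many types. Hou, Ren and Song \cite{HRS} treated branching Markov processes with local branching and compact mean semigroup. Hou and Yang \cite{HY} allowed non-local branching and superprocesses, for finite sums of eigenfunctions and under a fourth moment condition. In each of these works the spectrum that matters in the half-plane $\re z\ge\lambda/2$ consists of finitely many eigenvalues. The normalisation is then read off from their position relative to the line $\re z=\lambda/2$.

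Perron--Frobenius behaviour does not imply such a structure, and simple models lack it. One may therefore ask what determines the almost sure fluctuations in general. Our answer is a strong invariance principle: $\e^{-\lambda t/2}X_t$ stays close to $\sqrt W$ times an infinite-dimensional Ornstein--Uhlenbeck process. Almost sure questions about $X$ thus become questions about a Gaussian process. This gives a general LIL, and it reveals regimes that do not occur with finitely many types.

The model and assumptions are in Sections \ref{s11} and \ref{s12}, and the results in Section \ref{s13}. Sections \ref{s14} and \ref{s15} discuss earlier work and the method.

\subsection{Non-local spatial branching processes}\label{s11}

We use the two models of \cite{HY}; see \cite{HK,Li} for their construction. The spatial motion is a Borel right process on a Luzin space $E$, with semigroup $(P_t)$.

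In a \emph{branching Markov process} (BMP), particles move independently. A particle at $x$ dies at a bounded rate $\beta(x)$. It is then replaced by $N$ particles at $x_1,\dots,x_N$, drawn from a law with expectation operator $\mathcal E_x$, where $\sup_x\mathcal E_x[N]<\infty$. The state $X_t$ is the counting measure of the living particles.

A \emph{superprocess} takes values in the finite measures on $E$. It satisfies $\E_\mu\e^{-\langle f,X_t\rangle}=\e^{-\langle u_t,\mu\rangle}$ for bounded $f\ge0$, where
\begin{gather}
u_t=P_tf-\int_0^tP_s\psi(\cdot,u_{t-s})\,\ud s,\label{cumulant}\\
\psi(x,f)=\alpha(x)f(x)+\beta(x)f(x)^2-\mathsf k(x,f)+\int\big(\e^{-\nu(f)}-1+\nu(\{x\})f(x)\big)\mathsf H(x,\ud\nu).\nonumber
\end{gather}
Here $\alpha$ and $\beta\ge0$ are bounded functions, and $\mathsf k$ and $\big(\nu(1)\wedge\nu(1)^2+\nu(E\setminus\{x\})\big)\mathsf H(x,\ud\nu)$ are bounded kernels.

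Let $(\F_t)$ be the augmented filtration of $X$, and let $T_tf(x)=\E_{\delta_x}\langle f,X_t\rangle$. The proofs of the general theorems use only three properties of these models.
\begin{description}
\item[(P1)] $X$ is a right-continuous strong Markov process with a Borel transition semigroup.
\item[(P2)] The sum of independent copies of $X$ started from $\mu_1,\dots,\mu_n$ has law $\pp_{\mu_1+\dots+\mu_n}$.
\item[(P3)] The means and covariances of the variables $\langle f,X_t\rangle$ under $\pp_\mu$ are the $\mu$-integrals of those under $\pp_{\delta_x}$.
\end{description}
Constants $C,c\in(0,\infty)$ may change from line to line. In almost sure statements, the constant implicit in $O(\cdot)$ may be random.

\subsection{Basic assumptions}\label{s12}

Fix a measurable weight $V:E\to[1,\infty)$ and an exponent $p\in(2,3]$. The main case is $V=1$.

\begin{description}
\item[(H1)] There are $\lambda>0$, a function $0<\varphi\le CV$ and a measure $\tp$ with $\langle V^p,\tp\rangle<\infty$ and $\langle\varphi,\tp\rangle=1$, such that $T_t\varphi=\e^{\lambda t}\varphi$ and $\tp T_t=\e^{\lambda t}\tp$. Moreover
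\[
\triangle_t:=\sup_{|f|\le V^p}\ \sup_{x\in E}\frac{|\e^{-\lambda t}T_tf(x)-\langle f,\tp\rangle\varphi(x)|}{V(x)^p}
\]
is bounded and tends to $0$ as $t\to\infty$.
\item[(H2)] For $r\in\{2,p\}$, every $T<\infty$ and every state $\mu$ with $\langle1,\mu\rangle\le1$,
\[
\E_\mu\Big[\sup_{t\le T}\langle V,X_t\rangle^r\Big]\le C_T\big(1+\langle V^r,\mu\rangle\big).
\]
\end{description}

The operators $\e^{-\lambda t}T_t-\langle\cdot,\tp\rangle\varphi$ form a semigroup whose norms are $\triangle_t$. Hence (H1) implies $\triangle_t\le C\e^{-ct}$. For $V=1$, (H2) holds for some $p$ as soon as the branching mechanism has a uniformly bounded moment of some order larger than $2$ (Proposition \ref{pA}). Our assumptions are therefore weaker than those of \cite{HY}.

Let $B_V$ be the space of real measurable functions with $\|f\|:=\sup|f|/V<\infty$. Put
\[
S_t:=\e^{-\lambda t/2}T_t,\qquad Y_t(f):=\e^{-\lambda t/2}\langle f,X_t\rangle,\qquad W_t:=\e^{-\lambda t}\langle\varphi,X_t\rangle,\qquad W:=\lim_{t\to\infty}W_t.
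\]
By (H2), the operators $S_t$ are bounded on $B_V$, locally uniformly in $t$.

In continuous time we need some regularity of the test functions. Let $I\subset\R^d$ be compact, let $\theta\in(0,1]$, and give Euclidean parameters the maximum norm. We call $(f_a)_{a\in I}\subset B_V$ a \emph{regular family} if, for each $a\in I$ and $\epsilon\in(0,1]$, there are $l,u\in B_V$ such that
\begin{equation}\label{regular}
\begin{gathered}
l\le f_{a'}\le u\quad\text{for }|a'-a|\le\epsilon,\qquad \|l\|+\|u\|\le C,\qquad\|S_1(u-l)\|\le C\epsilon^\theta,\\
\|S_sl-l\|+\|S_su-u\|\le C\epsilon^\theta\quad\text{for }0\le s\le\epsilon.
\end{gathered}
\end{equation}
A single function is \emph{regular} if this holds with $I$ a point. Let $J:=[0,1]\times I$. For $F:J\to B_V$, write
\[
\|F\|_\theta:=\sup_z\|F(z)\|+\sup_{z\ne z'}\frac{\|F(z)-F(z')\|}{|z-z'|^\theta},
\]
and use the same notation for real-valued $F$.

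\begin{example}\label{ex1}
If $(s,a)\mapsto S_sf_a$ is H\"older continuous from $J$ to $B_V$, then $(f_a)$ is regular: take $l,u=f_a\mp C\epsilon^\theta V$. This covers every $f$ with $\|T_sf-f\|=O(s^\theta)$ as $s\downarrow0$. In particular it covers real parts of linear combinations of generalised eigenfunctions, and time averages $\int_0^\delta T_sf\,\ud s$ of arbitrary $f\in B_V$.
\end{example}

\begin{example}\label{ex2}
Consider reflecting Brownian motion in $[0,1]^d$ with local branching, and $V=1$. The indicators $f_a$ of the boxes $\prod_i[0,a_i]$ form a regular family with $\theta=1/4$. Indeed, one can take $l,u$ with Lipschitz constants $O(\epsilon^{-1/4})$ that differ on a set of volume $O(\epsilon^{1/4})$, and $T_1$ has a bounded density.
\end{example}

\subsection{Main results}\label{s13}

From now on we assume (H1) and (H2), fix $x\in E$, and work under $\pp=\pp_{\delta_x}$. Let $G=(G_t(f):t\ge0,\,f\in B_V)$ be the centred Gaussian process with
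\begin{equation}\label{defG}
\E[G_s(f)G_t(g)]=\int_E\Cov_{\delta_y}\big(Y_s(f),Y_t(g)\big)\,\tp(\ud y).
\end{equation}
For a regular family, $G_t(f_a)$ has a version that is continuous in $(t,a)$ (Lemma \ref{lG}), and we always use it.

The covariance is explicit. Suppose that $f$ is bounded and that the branching mechanism has bounded second moments. Integrating the usual variance formula (see \cite[Section 1.2]{HY}) against $\tp$ gives
\begin{equation}\label{varG}
\Var\,G_t(f)=\langle\mathcal C[f]-\mathcal C[S_tf],\tp\rangle+\int_0^t\langle\vartheta[S_sf],\tp\rangle\,\ud s.
\end{equation}
For a BMP, $\mathcal C[f]=f^2$ and $\vartheta[f](x)=\beta(x)\mathcal E_x\sum_{i\ne j}f(x_i)f(x_j)$. For a superprocess, $\mathcal C=0$ and $\vartheta[f]=2\beta f^2+\int\nu(f)^2\mathsf H(\cdot,\ud\nu)$.

The error of our approximation depends on the size of the orbit of the test function. For a regular family, put
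\begin{equation}\label{defb}
F_j(s,a):=S_{j+s}f_a,\qquad b_j:=\|F_j\|_\theta\qquad(j\ge1).
\end{equation}
These numbers are finite by \eqref{regular}. When we consider a single function at integer times only, we put $b_j:=\|S_jf\|$ instead. In both cases let $b_0:=1$ and, for $n=\lfloor t\rfloor\ge2$,
\begin{equation}\label{defeps}
\varepsilon(t)^2:=\log n\,\sum_{j=0}^n\min\{1,\,n\e^{-c_0(n-j)}\}\,b_j^2.
\end{equation}
The constant $c_0>0$ is provided by Theorem \ref{t1}. Whatever its value,
\begin{equation}\label{epscases}
\varepsilon(t)=\begin{cases}
O\big(\log t\cdot\max_{j\le t}b_j\big)&\text{always},\\
o(\sqrt{\log t})&\text{if }\sum_jb_j^2<\infty,\\
O(\e^{-ct})&\text{if $b_j$ decays exponentially}.
\end{cases}
\end{equation}
The last case occurs whenever $\sup_a\|S_tf_a\|\le C\e^{-\delta t}$, after decreasing $\theta$ if necessary. To see this, interpolate between that bound and $\|F_j(z)-F_j(z')\|\le C\e^{Cj}|z-z'|^\theta$.

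Components whose mean grows faster than $\e^{\lambda t/2}$ need a random centring. We call $(g_a)_{a\in I}$ an \emph{expanding family} if there are $g_{a,t}\in B_V$, $t\in\R$, such that
\[
g_{a,0}=g_a,\qquad S_sg_{a,t}=g_{a,t+s}\quad(s\ge0),\qquad\sum_{j\ge0}\|F^-_j\|_\theta^2<\infty,\quad\text{where }F_j^-(s,a):=g_{a,s-j}.
\]
Such a family is regular by Example \ref{ex1}. The basic examples are $\varphi$ and the real parts of generalised eigenfunctions whose eigenvalue has real part larger than $\lambda/2$.

\begin{theorem}[Strong invariance principle]\label{t1}
There are constants $c_0,c>0$, depending only on the process and on $\theta$ and $d$, with the following property. In each case below, $G$ can be constructed on an extension of the probability space so that the conclusion holds almost surely.
\begin{description}
\item[(i)] For any $f\in B_V$, as $n\to\infty$ through the integers,
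\[
Y_n(f)=\sqrt W\,G_n(f)+O(\varepsilon(n)).
\]
\item[(ii)] For any regular family $(f_a)$, as $t\to\infty$,
\[
\sup_{a\in I}\big|Y_t(f_a)-\sqrt W\,G_t(f_a)\big|=O(\varepsilon(t)).
\]
\item[(iii)] For any expanding family $(g_a)$, the limits along the integers
\[
H_t(a):=\lim_{N\to\infty}Y_N(g_{a,t-N}),\qquad U_t(a):=G_t(g_a)-\lim_{N\to\infty}G_N(g_{a,t-N})
\]
exist for all $(t,a)$. The process $U$ is Gaussian, continuous and stationary in $t$, and
\[
\sup_{a\in I}\big|Y_t(g_a)-H_t(a)-\sqrt W\,U_t(a)\big|=O(\e^{-ct}).
\]
\end{description}
The same $G$ can be used for a family in {\rm(ii)} and a family in {\rm(iii)}.
\end{theorem}

If $T_tg=\e^{\gamma t}g$ with $\gamma>\lambda/2$, then $H_t=\e^{(\gamma-\lambda/2)t}\lim_N\e^{-\gamma N}\langle g,X_N\rangle$, which is the usual centring.

We now turn to the LIL. Given $f\in B_V$, let $\sigma(t)^2:=\Var\,G_t(f)$. This function is non-decreasing. Suppose that $\sigma(t_0)>0$ for some integer $t_0$, and define the deterministic function
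\[
m(t):=\E\Big[\sup_{t_0\le s\le t}\frac{G_s(f)}{\sigma(s)}\Big].
\]

\begin{theorem}[General law of the iterated logarithm]\label{t2}
Let $f$ be regular, and suppose that $\varepsilon(t)=o(\sigma(t)m(t))$. This holds, in particular, if $\varepsilon(t)=O(\sigma(t))$. Then almost surely
\[
\limsup_{t\to\infty}\big/\liminf_{t\to\infty}\ \frac{\e^{-\lambda t/2}\langle f,X_t\rangle}{\sigma(t)\,m(t)}=(+/-)\sqrt W.
\]
The same holds for an arbitrary $f\in B_V$ if all times are restricted to the integers.
\end{theorem}

By \eqref{epscases}, it is enough that $\log t\cdot\max_{j\le t}b_j=O(\sigma(t))$. This plays the role of Kolmogorov's condition in the classical LIL. It places no restriction on the type of the spectrum. The classical normalisations appear in the following two situations.

\begin{theorem}\label{t3}
\begin{description}
\item[(i)] Let $h_a=f_a+g_a$, where $(f_a)$ is regular with $\sum_jb_j^2<\infty$ and $(g_a)$ is expanding. Put $\varsigma(a)^2:=\lim_t\Var\,G_t(f_a)+\Var\,U_0(a)<\infty$. Then, for each $a$, almost surely
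\[
\limsup_{t\to\infty}\big/\liminf_{t\to\infty}\ \frac{Y_t(h_a)-H_t(a)}{\sqrt{2\log t}}=(+/-)\,\varsigma(a)\sqrt W.
\]
Moreover, almost surely,
\[
\limsup_{t\to\infty}\ \sup_{a\in I}\frac{|Y_t(h_a)-H_t(a)|}{\sqrt{2\log t}}=\sup_{a\in I}\varsigma(a)\,\sqrt W.
\]
\item[(ii)] Let $h\in B_V$ be a finite sum of generalised eigenfunctions with eigenvalues on the line $\re z=\lambda/2$. That is, $S_th=\sum_\omega\e^{\ii\omega t}h_\omega(t)$, where the $h_\omega$ are polynomials of degree at most $r$ with coefficients in $B_V+\ii B_V$. Then $\rho^2:=\lim_tt^{-2r-1}\Var\,G_t(h)$ exists, and almost surely
\[
\limsup_{t\to\infty}\big/\liminf_{t\to\infty}\ \frac{Y_t(h)}{\sqrt{2t^{2r+1}\log\log t}}=(+/-)\,\rho\sqrt W.
\]
\end{description}
\end{theorem}

\begin{remark}
(1) Since the terms in (i) are negligible on the scale of (ii), the two parts together contain the laws of \cite{HY} for $\re\langle h,X_t\rangle$, with $h$ a finite sum of eigenfunctions. In the non-critical case, \cite{HY} gives two bounds for the limit superior of the centred modulus. The family $h_a=\re(ah)$, $a\in\mathbb C$, $|a|=1$, shows that their lower bound is the exact value.

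(2) In Example \ref{ex2}, suppose that $\lambda/2$ is not an eigenvalue. Let $g_a$ be the projection of the indicator onto the eigenvalues above $\lambda/2$. Then (i) is a Chung--Smirnov law for the empirical distribution function of the population.

(3) Theorem \ref{t1} also transfers finer results. For $g=\varphi$, the process $U$ is a one-dimensional stationary Ornstein--Uhlenbeck process. Suppose that its variance $\varsigma^2$ is positive, and let $\phi(t)\uparrow\infty$. Kolmogorov's test, applied to $\phi\pm1/\phi$, gives the following. Almost surely on $\{W>0\}$, we have $\e^{\lambda t/2}(W-W_t)>\varsigma\sqrt W\phi(t)$ for arbitrarily large $t$ if and only if $\int^\infty\phi(t)\e^{-\phi(t)^2/2}\ud t=\infty$.
\end{remark}

Our last theorem shows that Theorem \ref{t3} does not exhaust the possibilities. It concerns two BMPs with binary branching.

\emph{The transport model.} Let $E=[0,2\pi]\times(\R/2\pi\mathbb Z)$, and let $\varrho$ be a probability on $[0,2\pi]$. A particle $(v,y)$ moves around the circle with velocity $v$. At rate $1$ it produces a copy of itself. At rate $1$ it also produces a particle with velocity drawn from $\varrho$ and an independent uniform position. Here $\lambda=2$ and $\varphi=1$.

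\emph{The catalytic model.} Particles perform rate-one simple random walks on $\mathbb Z$. They split in two at rate $1$ at the origin and at rate $1/4$ elsewhere. Here $\lambda=1/2$ and $\varphi(y)=2^{-|y|}$.

\begin{theorem}\label{t4}
\begin{description}
\item[(i)] In the transport model, let $f(v,y)=\cos y$. Then $\sigma(t)^2=t$ for every $\varrho$. If $\varrho$ is uniform, then
\[
\limsup_{t\to\infty}\frac{\e^{-t}\langle f,X_t\rangle}{\sqrt{2t\log t}}=\sqrt W\qquad\text{a.s.}
\]
For every $\alpha\in(0,1/2)$ there is a $\varrho$ for which $m(t)\asymp(\log t)^\alpha$ and
\[
\limsup_{t\to\infty}\frac{\e^{-t}\langle f,X_t\rangle}{\sqrt t\,m(t)}=\sqrt W\qquad\text{a.s.}
\]
\item[(ii)] In the catalytic model, the population size satisfies
\[
\limsup_{t\to\infty}\big/\liminf_{t\to\infty}\ \frac{\langle1,X_t\rangle-\frac95W\e^{t/2}}{\e^{t/4}\log t}=(+/-)\sqrt{\frac{72}{5\pi}\,W}\qquad\text{a.s.}
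\]
\end{description}
\end{theorem}

In (i) the variance grows exactly as for a critical eigenfunction, so the variance alone does not determine the LIL. In (ii), a population of size $N$ fluctuates on the scale $\sqrt N\log\log N$, in place of $\sqrt{N\log\log N}$.

\subsection{Discussion}\label{s14}

The closest results are those of \cite{HY} and \cite{HRS}. The latter paper assumes local branching and a compact mean semigroup. It treats finite sums of generalised eigenfunctions under second moments, and a class of functions in the domain of the generator under fourth moments. Neither paper gives a coupling, a uniform law, or a result for continuous spectrum in $\re z\ge\lambda/2$. LILs for the Biggins and Nerman martingales are proved in \cite{IK,IKM}.

Gaussian processes of the type \eqref{defG} appear as weak limits in \cite{DH,Janson}; see \cite{JMV} for urns with infinitely many colours. The backward orbits in our definition of an expanding family generalise a device of \cite{RSZ}. Strong approximations are known in finite dimension, for example for Galton--Watson processes \cite{Huggins} and for urn models \cite{ZH}. We know of none for general non-local spatial branching processes. Normalisations between $\sqrt{\log\log t}$ and $\sqrt{\log t}$ are familiar for delayed sums of independent variables \cite{GJS}. Random walks with a locally perturbed branching rate are a classical model; see \cite{FMY} and its references.

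Our results have three limitations. We need a moment of order $p>2$, so the second moment theorems of \cite{Asmussen,HRS} are not contained in ours. The bound \eqref{defeps} is valid for all orbits, but we obtain limit laws from it only when the exponentially growing part can be split off as an expanding family. Finally, we do not claim that the coupled process $G$ is independent of $W$; almost sure statements do not require this.

\subsection{Outline of the paper and strategy for proofs}\label{s15}

The variable $Y_n(f)$ is a sum of one-step innovations, and the $k$-th innovation is tested against $S_{n-k-1}f$. Without a spectral decomposition these functions do not stay near a finite-dimensional space. Each innovation must therefore be coupled in a growing number of directions. The $k$-th innovation is a sum of about $\e^{\lambda k}$ independent terms, and we couple it in $\e^{\kappa k}$ directions at once, with error $\e^{-\kappa k}$. This serves all times $n\le\e^{\kappa k/2}$. At time $n$ only the first $O(\log n)$ innovations are left, and an exponential inequality bounds their contribution. To treat superprocesses and BMPs together, we cut the population into pieces of mass at most one.

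The decomposition into individual contributions goes back to \cite{AK}, and the successive conditional coupling follows Berkes and Philipp \cite{BP}. The one-step estimate is a version of Yurinskii's coupling \cite{Yur}. The exponential inequality is that of Bercu and Touati \cite{BT}.

Section \ref{S2} contains the preliminary estimates. Theorem \ref{t1} is proved in Section \ref{S3}, Theorems \ref{t2} and \ref{t3} in Section \ref{S4}, and Theorem \ref{t4} in Section \ref{S5}. The Appendix verifies (H2).

\section{Preliminaries}\label{S2}

\subsection{The Gaussian process}

We use three standard facts; see \cite{AT,LT}.
\begin{description}
\item[(G1)] (Concentration.) Let $M$ be the supremum of a bounded separable centred Gaussian process with variances at most $\sigma^2$. Then $\pp(|M-\E M|>y)\le2\e^{-y^2/2\sigma^2}$.
\item[(G2)] (Sudakov--Fernique.) If $Z,Z'$ are centred Gaussian vectors and $\E(Z_i-Z_j)^2\ge\E(Z'_i-Z'_j)^2$ for all $i,j$, then $\E\max Z_i\ge\E\max Z_i'$.
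\item[(G3)] (Chaining.) Let $Z$ be a process on a compact subset of a Euclidean space. Suppose that $\pp(|Z(z)|>y)$ and $\pp(|Z(z)-Z(z')|>y|z-z'|^\theta)$ are at most $2\e^{-y^2}$ for all $y,z,z'$. Then $Z$ has a continuous version, and $\pp(\|Z\|_{\theta/2}>y)\le C\e^{-y^2/C}$, where $C$ depends only on the set and on $\theta$.
\end{description}

Define the innovations
\[
\xi_t(s,f):=Y_{t+s}(f)-Y_t(S_sf),\qquad\eta_t(s,f):=G_{t+s}(f)-G_t(S_sf).
\]
By the Markov property and (P3), $\E[\xi_t(s,f)\mid\F_t]=0$ and
\begin{equation}\label{condcov}
\E\big[\xi_t(s,f)\,\xi_t(s',f')\mid\F_t\big]=\e^{-\lambda t}\langle q,X_t\rangle,\qquad q(y):=\Cov_{\delta_y}\big(Y_s(f),Y_{s'}(f')\big).
\end{equation}
Here $\langle q,\tp\rangle=\E[G_s(f)G_{s'}(f')]$. By (H2), $|q|\le C\|f\|\|f'\|V^2$ for bounded $s,s'$. Take expectations in \eqref{condcov} and integrate the starting point against $\tp$. Since $\tp T_t=\e^{\lambda t}\tp$, we find that
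\begin{equation}\label{indep}
\eta_t\text{ has the law of }G\text{ and is independent of }(G_s)_{s\le t}.
\end{equation}
In particular $\Var\,G_{t+s}(f)=\Var\,G_t(S_sf)+\Var\,G_s(f)$, so $\sigma$ is non-decreasing. Also, $G_t$ is linear in the test function, and $\|G_t(f)\|_{L^2}\le C\|f\|$ for bounded $t$.

\begin{lemma}\label{lG}
Let $(f_a)$ be regular and $T<\infty$. There is $\theta'>0$, depending only on $\theta$ and $p$, with the following property. If $(l,u)$ is the pair in \eqref{regular} for $(a,\epsilon)$ and $h\in\{l,u\}$, then
\[
\|G_t(h)-G_{t'}(f_{a'})\|_{L^2}\le C\epsilon^{\theta'}\qquad\text{for }t,t'\le T,\quad|t-t'|\le\epsilon,\quad|a'-a|\le\epsilon.
\]
Consequently $(t,a)\mapsto G_t(f_a)$ is locally H\"older continuous in $L^2$ and has a continuous version.
\end{lemma}

\begin{proof}
Put $g=h-f_{a'}$. Then $\|g\|\le C$, and $\langle|g|,\tp\rangle\le\e^{-\lambda/2}\langle S_1(u-l),\tp\rangle\le C\epsilon^\theta$. Under the finite measure $\int\pp_{\delta_y}\tp(\ud y)$, the first absolute moment of $Y_{t'}(g)$ is thus $O(\epsilon^\theta)$. Its $p$-th absolute moment is bounded by (H2). H\"older's inequality gives $\E G_{t'}(g)^2\le C\epsilon^{\theta(p-2)/(p-1)}$.

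It remains to change the time. Let $0\le s\le\epsilon$ and $N=\lfloor\epsilon^{-2\theta/3}\rfloor$, so that $Ns\le1$. By \eqref{indep},
\[
\sum_{i=0}^{N-1}\Var\,G_s(S_{is}h)=\Var\,G_{Ns}(h)\le C.
\]
One of these terms is at most $C/N$. By telescoping, $\|S_{is}h-h\|\le CN\epsilon^\theta$ for all $i<N$. Hence $\|G_s(h)\|_{L^2}\le CN^{-1/2}+CN\epsilon^\theta\le C\epsilon^{\theta/3}$. Now use $G_{t+s}(h)-G_t(h)=\eta_t(s,h)+G_t(S_sh-h)$. The last assertion follows from (G3).
\end{proof}

\subsection{A law of large numbers and a bound for weighted sums}\label{s22}

At an integer time $k$, write $X_k=\sum_i\mu_i$, with at most $1+\langle1,X_k\rangle$ states $\mu_i$ of mass at most one. For a BMP the $\mu_i$ are the particles. For a superprocess they are $\lceil\langle1,X_k\rangle\rceil$ equal fractions of $X_k$. By (P2), given $\F_k$, the process $(X_{k+s})_{s\ge0}$ has the law of $\sum_iX^i$, where the \emph{pieces} $X^i$ are independent with laws $\pp_{\mu_i}$. Write $\E_k$ for conditional expectation given the past at time $k$, and put
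\[
R_i:=\sup_{s\le2}\langle V,X^i_s\rangle+\E_k\sup_{s\le2}\langle V,X_s^i\rangle.
\]
For $s\le2$, the innovation $\xi_k(s,g)$ is then a sum of conditionally independent centred terms. The $i$-th term is bounded by $\e^{-\lambda k/2}\|g\|R_i$. By (H2),
\begin{equation}\label{moments}
\sum_i\E_kR_i^r\le C\big(1+\langle V^r,X_k\rangle\big),\qquad r\in\{2,p\}.
\end{equation}

The conclusions of this subsection depend only on the law of $X$. We may therefore assume that $X$ has been built by running such pieces over each interval $[k,k+1]$. Put
\[
K_k:=\e^{-\lambda k}\big(1+\langle V^p,X_k\rangle\big),\qquad Q_k:=\e^{-\lambda k}\sum_i\big(R_i^2+\E_kR_i^2\big).
\]
Both sequences have bounded means by (H1). Hence, almost surely, $K_k+Q_k\le k^2$ for large $k$.

Since $\e^{y-y^2/2}\le1+y+y^2/2$ for real $y$, every centred square-integrable $\zeta$ satisfies $\E\exp(\zeta-\frac12\zeta^2-\frac12\E\zeta^2)\le1$. Apply this to each piece at each time, and use Chernoff's bound. For any deterministic, finitely supported sequence $(g_k)$ in $B_V$, we obtain
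\begin{equation}\label{selfnorm}
\pp\Big(\Big|\sum_k\xi_k(1,g_k)\Big|\ge y,\ \sum_kQ_k\|g_k\|^2\le w\Big)\le2\e^{-y^2/2w}\qquad(y,w>0).
\end{equation}

\begin{lemma}\label{lLLN}
There is $\kappa_1>0$ such that $W_k-W=O(\e^{-\kappa_1k})$ almost surely, and such that the following holds. If $\mathcal Q_k$ are deterministic sets of $\e^{O(k)}$ functions $q$ with $|q|\le CV^2$, then almost surely
\[
\max_{q\in\mathcal Q_k}\big|\e^{-\lambda k}\langle q,X_k\rangle-W\langle q,\tp\rangle\big|=O(\e^{-\kappa_1k}).
\]
Moreover, $\sup_kQ_k<\infty$ almost surely.
\end{lemma}

\begin{proof}
Let $\mathcal G_k\subset B_V$ be deterministic sets of cardinality $\e^{O(k)}$. Use \eqref{selfnorm} with one term, $y=k^2\|g\|$ and $w=k^2\|g\|^2$. The Borel--Cantelli lemma gives, almost surely for large $k$,
\begin{equation}\label{onestep}
|\xi_k(1,g)|\le k^2\|g\|\qquad\text{for all }g\in\mathcal G_k.
\end{equation}
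As $W_{k+1}-W_k=\e^{-\lambda(k+1)/2}\xi_k(1,\varphi)$, we get $W_k-W=O(k^2\e^{-\lambda k/2})$.

Fix a small $\delta\in(0,1/2)$. For $q\in\mathcal Q_k$, put $q'=q1_{\{V\le\e^{\delta k}\}}$ and $n=\lfloor\delta k\rfloor$. Then $|q-q'|\le C\e^{-(p-2)\delta k}V^p$, so replacing $q$ by $q'$ costs $O(k^2\e^{-(p-2)\delta k})$. Next,
\[
\e^{-\lambda k}\langle q',X_k\rangle=\e^{-\lambda k}\langle T_nq',X_{k-n}\rangle+\e^{-\lambda k/2}\sum_{j=k-n}^{k-1}\xi_j(1,S_{k-j-1}q').
\]
By (H1), the first term is $W_{k-n}\langle q',\tp\rangle+O(\triangle_nK_{k-n})$. In the sum we have $\|S_{k-j-1}q'\|\le C\e^{C\delta k}$. Since $k\le2j$, only $\e^{O(j)}$ functions occur with a given $j$. By \eqref{onestep}, the second term is $O(k^3\e^{C\delta k-\lambda k/2})$. All errors are exponentially small once $\delta$ is small enough.

Taking $q=V^2$ and using \eqref{moments}, we see that $\e^{-\lambda k}\sum_i\E_kR_i^2$ is almost surely bounded. The von Bahr--Esseen inequality with exponent $p/2\in(1,2)$ gives
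\[
\E\Big|\e^{-\lambda k}\sum_i\big(R_i^2-\E_kR_i^2\big)\Big|^{p/2}\le C\e^{-p\lambda k/2}\,\E\sum_iR_i^p\le C\e^{-(p/2-1)\lambda k}.
\]
This is summable, so $\sup_kQ_k<\infty$.
\end{proof}

\begin{lemma}\label{lsum}
For each $i\ge2$, let $(F_{i,k})_{k\ge0}$ be a deterministic, finitely supported sequence of maps $J\to B_V$ with $B_i^2:=\sum_k\|F_{i,k}\|_\theta^2<\infty$. Almost surely there is $K<\infty$ such that
\[
\Big\|\sum_k\xi_k\big(1,F_{i,k}(\cdot)\big)\Big\|_{\theta/2}\le KB_i\sqrt{\log i}\qquad\text{for all }i.
\]
The same holds with $\eta$ in place of $\xi$, for the continuous versions. In that case the norm on the left has second moment at most $CB_i^2$.
\end{lemma}

\begin{proof}
Call the sum $Z_i$. It is continuous on $J$, because $\xi_k(1,\cdot)$ is almost surely a bounded linear functional on $B_V$. Let $\Omega_L=\{\sup_kQ_k\le L\}$. By \eqref{selfnorm}, the process $1_{\Omega_L}Z_i/(B_i\sqrt{2L})$ satisfies the hypothesis of (G3). The Borel--Cantelli lemma gives the bound on $\Omega_L$, and $\pp(\Omega_L)\to1$ by Lemma \ref{lLLN}. For $\eta$, apply (G3) directly, using \eqref{indep}.
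\end{proof}

\subsection{Almost sure behaviour over short time intervals}

Partition $J$ by the half-open dyadic cubes of side $2^{-n}$. In each non-empty cell choose a point with the smallest time coordinate. Let $\pi_nz$ be the point chosen in the cell of $z$.

\begin{prop}\label{posc}
Let $(f_a)$ be regular, let $\alpha>0$, and put $\Xi_k(s,a):=\xi_k(1+s,f_a)$. There is $c>0$, depending only on the process, $\theta$ and $\alpha$, such that almost surely
\[
\sup_{z\in J}\big|\Xi_k(z)-\Xi_k(\pi_{\lfloor\alpha k\rfloor}z)\big|=O(\e^{-ck}).
\]
The same holds with $\eta$ in place of $\xi$.
\end{prop}

\begin{proof}
For $\eta$, Lemma \ref{lG}, \eqref{indep} and (G3) show that a fixed H\"older norm of $(s,a)\mapsto\eta_k(1+s,f_a)$ is almost surely $O(\sqrt{\log k})$. This proves the claim. We treat $\xi$ in three steps.

\emph{Step 1: reduction to martingales.} Fix an integer $B\ge\alpha$ with $2^{-B\theta}\le\e^{-2\lambda}$, and let $\epsilon=2^{-Bk}$. There are $\e^{O(k)}$ cells of side $\epsilon$. Fix one of them, and let $z_0=(s_0,a_0)$ be its image under $\pi_{\lfloor\alpha k\rfloor}$. Let $[r,r']\subset[1,2]$ be the closure of the set of values of $1+s$ on the cell. Then $r\ge1+s_0$. Take a pair $(l,u)$ from \eqref{regular} that encloses all $f_a$ of the cell. For $h\in\{l,u\}$, define
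\[
M^h_w:=\xi_k(w,S_{r'-w}h)-\Xi_k(z_0),\qquad w\in[r,r'].
\]
Let $z=(s,a)$ be in the cell and $w=1+s$. By \eqref{regular}, and because $w\ge1$,
\[
S_{r'-w}l-C\epsilon^\theta V\le f_a\le S_{r'-w}u+C\epsilon^\theta V,\qquad\|S_{r'}h-S_wf_a\|\le C\epsilon^\theta.
\]
Therefore
\[
|\Xi_k(z)-\Xi_k(z_0)|\le\max_{h\in\{l,u\}}|M_w^h|+C\epsilon^\theta\sup_{w\le2}Y_{k+w}(V).
\]
The last supremum has mean $O(\e^{\lambda k/2})$, so it is almost surely $O(\e^{\lambda k})$. The last term is then $O(\e^{-\lambda k})$. It remains to bound $|M^h|_*:=\sup_w|M^h_w|$, uniformly over the cells and over $h$.

\emph{Step 2: the conditional variance.} We have $M_{r'}^h=\xi_k(r',h)-\xi_k(1+s_0,f_{a_0})$. By \eqref{condcov}, $v:=\E_k(M^h_{r'})^2=\e^{-\lambda k}\langle q,X_k\rangle$, where $0\le q\le CV^2$. By Lemma \ref{lG},
\[
\langle q,\tp\rangle=\E\big(G_{r'}(h)-G_{1+s_0}(f_{a_0})\big)^2\le C2^{-2\alpha k\theta'}.
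\]
Lemma \ref{lLLN} now shows that the maximum of $v$ over the cells and over $h$ is almost surely $O(\e^{-ck})$.

\emph{Step 3: an exponential bound.} Condition on $\F_k$, and write $M^h=\sum_i\zeta_i$ as the sum of the contributions of the pieces. Each $\zeta_i$ is a centred martingale on $[r,r']$ with $|\zeta_i|_*\le C\e^{-\lambda k/2}R_i$. It is also almost surely right-continuous. Indeed, by (P1) it is optional, and at stopping times it equals the conditional expectation of $\zeta_i(r')$. By the section theorem it is indistinguishable from the right-continuous version of that martingale. Doob's inequality gives $\E_k|M^h|_*\le2\sqrt v$ and $\sum_i\E_k|\zeta_i|_*^2\le4v$.

Define $\tau=\tau_k$ by $\tau^{2p}=\e^{-(p/2-1)\lambda k}$, and let $A_i=\{R_i\le\tau\e^{\lambda k/2}\}$. These events do not depend on the cell. By \eqref{moments},
\[
\pp\Big(\bigcup_iA_i^c\Bigm|\F_k\Big)\le CK_k\tau^p,\qquad\sum_i\E_k\big[|\zeta_i|_*1_{A_i^c}\big]\le CK_k\tau^{p+1}.
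\]
So $\Phi:=|\sum_i\zeta_i1_{A_i}|_*$ satisfies $\E_k\Phi\le2\sqrt v+CK_k\tau^{p+1}$.

Reveal the pieces one at a time. The $i$-th martingale difference of $\Phi$ is bounded by $C\tau$, and its conditional variance is at most $\E_k|\zeta_i|_*^2$ (Yurinskii's observation, \cite[Lemma 6.16]{LT}). Bernstein's inequality for martingales gives
\[
\pp\big(\Phi\ge\E_k\Phi+y\mid\F_k\big)\le\exp\Big(-\frac{y^2}{8v+C\tau y}\Big).
\]
For $y=k^2(\sqrt v+\tau)$ the right side is at most $\e^{-k^2/C}$. Hence the conditional probability that
\[
|M^h|_*>(k^2+2)(\sqrt v+\tau)+CK_k\tau^{p+1}\quad\text{for some cell and some }h
\]
is at most $CK_k\tau^p+\e^{O(k)-k^2/C}$. This is almost surely summable. The conditional Borel--Cantelli lemma and Step 2 finish the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{S3}

\subsection{Coupling the innovations}

Let $\mathcal W$ be the $1$-Wasserstein distance on $\R^n$ for the Euclidean norm, which we denote by $|\cdot|$ in this subsection.

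\begin{lemma}\label{lW}
Let $\zeta_i$ be finitely many independent centred vectors in $\R^n$, and let $A$ be the covariance matrix of their sum. For every covariance matrix $A'$,
\[
\mathcal W\Big(\mathrm{Law}\Big(\sum_i\zeta_i\Big),N(0,A')\Big)\le C\sqrt n\,\Big(\sum_i\E|\zeta_i|^p\Big)^{1/p}+n\max_{i,j}|A_{ij}-A_{ij}'|^{1/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\Psi$ be $1$-Lipschitz, and let $\Psi_\delta$ be its convolution with $N(0,\delta^2\mathrm{Id})$. Then $|\Psi-\Psi_\delta|\le\delta\sqrt n$. The second and third derivatives of $\Psi_\delta$ in a unit direction are bounded by $C/\delta$ and $C/\delta^2$. So the remainder of its second order Taylor expansion, for an increment $y$, is at most
\[
C\min\{|y|^2/\delta,\,|y|^3/\delta^2\}\le C|y|^p\delta^{1-p}.
\]
Replace the $\zeta_i$ one by one by independent Gaussian vectors $\gamma_i$ with the same covariances. We have $\E|\gamma_i|^p\le C(\E|\gamma_i|^2)^{p/2}\le C\E|\zeta_i|^p$. By Kantorovich duality, the distance from the law of the sum to $N(0,A)$ is at most $2\delta\sqrt n+C\delta^{1-p}\sum_i\E|\zeta_i|^p$. Take $\delta^p=\sum_i\E|\zeta_i|^p$. Finally,
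\[
\mathcal W\big(N(0,A),N(0,A')\big)\le\sqrt n\,\|A^{1/2}-A'^{1/2}\|_{\rm op}\le\sqrt n\,\|A-A'\|_{\rm op}^{1/2}\le n\max_{i,j}|A_{ij}-A'_{ij}|^{1/2}.\qedhere
\]
\end{proof}

Fix $\kappa:=\frac14\min\{\lambda(\frac12-\frac1p),\,\frac12\kappa_1\}$.

\begin{prop}\label{pcouple}
For $k\ge0$, let $\mathcal A_k$ be a deterministic set of $O(\e^{\kappa k})$ pairs $(s,g)$ with $s\in[0,1]$ and $\|g\|\le C$. Then $G$ can be constructed on an extension of the probability space so that, almost surely,
\[
\max_{(s,g)\in\mathcal A_k}\big|\xi_k(s,g)-\sqrt W\,\eta_k(s,g)\big|=O(\e^{-\kappa k}).
\]
\end{prop}

\begin{proof}
Let $\boldsymbol\xi_k=(\xi_k(s,g))_{(s,g)\in\mathcal A_k}$, and let $\Gamma_k$ be the covariance matrix of $(G_s(g))_{(s,g)\in\mathcal A_k}$. The conditional law $\nu_k$ of $\boldsymbol\xi_k$ given $\F_k$ is a measurable function of $X_k$. By \eqref{condcov} and Lemma \ref{lLLN}, the entries of its covariance matrix differ from those of $W_k\Gamma_k$ by $O(\e^{-\kappa_1k})$, uniformly and almost surely.

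Apply Lemma \ref{lW} to the contributions of the pieces. They satisfy $|\zeta_i|\le C|\mathcal A_k|^{1/2}\e^{-\lambda k/2}R_i$. By \eqref{moments}, almost surely,
\begin{equation}\label{wass}
\mathcal W\big(\nu_k,N(0,W_k\Gamma_k)\big)=O\Big(|\mathcal A_k|\big(K_k^{1/p}\e^{-\lambda(1/2-1/p)k}+\e^{-\kappa_1k/2}\big)\Big)=O(k\e^{-3\kappa k}).
\end{equation}

An optimal coupling of these two laws can be chosen measurably in $X_k$; see \cite[Corollary 5.22]{Villani}. Adjoin independent uniform variables $\upsilon_0,\upsilon_1,\dots$, independent of $X$, and put $\mathcal H_k=\F_k\vee\sigma(\upsilon_j:j<k)$. By disintegration there is a vector $\boldsymbol\eta_k$, a measurable function of $(X_k,\boldsymbol\xi_k,\upsilon_k)$, with two properties given $\mathcal H_k$. Its law is $N(0,\Gamma_k)$, and $(\boldsymbol\xi_k,\sqrt{W_k}\,\boldsymbol\eta_k)$ is optimally coupled. On $\{W_k=0\}$ we simply draw $\boldsymbol\eta_k$ from $\upsilon_k$.

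The vector $\boldsymbol\eta_k$ is $\mathcal H_{k+1}$-measurable and independent of $\mathcal H_k$. So the $\boldsymbol\eta_k$ are independent. By \eqref{indep}, they have the same joint law as the vectors $(\eta_k(s,g))_{(s,g)\in\mathcal A_k}$. They thus define an isonormal process on a closed subspace of the Hilbert space generated by the covariance \eqref{defG}. Adjoining an independent isonormal process on the orthogonal complement yields a copy of $G$ with these innovations.

By \eqref{wass}, Markov's inequality and the conditional Borel--Cantelli lemma, $|\boldsymbol\xi_k-\sqrt{W_k}\,\boldsymbol\eta_k|=O(\e^{-\kappa k})$ almost surely. We may replace $W_k$ by $W$, because $|\sqrt{W_k}-\sqrt W|=O(\e^{-\kappa_1k/2})$ and the largest coordinate of $\boldsymbol\eta_k$ in absolute value is almost surely $O(\sqrt k)$.
\end{proof}

\subsection{Completion of the proof}

Let $(f_a)$ be regular and $(g_a)$ expanding; either family may be zero. Put $b_j^-=\|F_j^-\|_\theta$. Choose $\alpha>0$ with $2^{\alpha(d+1)}=\e^{\kappa/2}$, and let $J_k=\pi_{\lfloor\alpha k\rfloor}J$. Then $|J_k|=O(\e^{\kappa k/2})$. Let $\mathcal A_k$ consist of the following pairs, with the convention $0/0=0$:
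\begin{itemize}
\item $(1,F_j(z)/b_j)$ for $z\in J_k$ and $1\le j\le\e^{\kappa k/2}$;
\item $(1,F^-_j(z)/b^-_j)$ for $z\in J_k$ and $0\le j\le\e^{\kappa k/2}$;
\item $(1,S_sf_a)$ and $(1,S_sg_a)$ for $(s,a)\in J_k$;
\item $(s,f_a)$ and $(s,g_a)$ for $(s,a)\in J_{k-1}$, if $k\ge1$.
\end{itemize}
Take $G$ from Proposition \ref{pcouple}, and put $D_k:=\xi_k-\sqrt W\eta_k$. We use continuous versions of the countably many Gaussian processes on $J$ that occur below. The linear identities between them then hold for all $z$ simultaneously.

Enumerate the pairs $(k,j)$ with $j\le\e^{\kappa k/2}$ in order of increasing $k$, so that the index $i$ satisfies $\log i=O(k)$. Lemma \ref{lsum} gives $\|D_k(1,F_j(\cdot))\|_{\theta/2}=O(b_j\sqrt k)$, and similarly for $F_j^-$. Combine this with Proposition \ref{pcouple} on $J_k$. For some $c_1>0$, almost surely and uniformly in $j\le\e^{\kappa k/2}$,
\begin{equation}\label{late}
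\sup_z|D_k(1,F_j(z))|=O(b_j\e^{-c_1k}),\qquad\sup_z|D_k(1,F^-_j(z))|=O(b^-_j\e^{-c_1k}).
\end{equation}
We also have $D_k(1+s,f)=D_k(1,S_sf)+D_{k+1}(s,f)$. Use Proposition \ref{pcouple} for $(s,a)\in J_k$ and Proposition \ref{posc} for the other points. After decreasing $c_1$, we obtain
\begin{equation}\label{last}
\sup_{(s,a)\in J}\big(|D_k(1+s,f_a)|+|D_k(1+s,g_a)|\big)=O(\e^{-c_1k})\qquad\text{a.s.}
\end{equation}
We set $c_0:=\min\{c_1,\kappa/2\}$.

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
Let $t=n+s$ with $n\ge2$, and let $z=(s,a)\in J$. Telescoping gives
\begin{equation}\label{telescope}
Y_t(f_a)=Y_0(F_n(z))+\sum_{k=0}^{n-2}\xi_k\big(1,F_{n-k-1}(z)\big)+\xi_{n-1}(1+s,f_a).
\end{equation}
The same identity holds for $G$ and $\eta$, with $G_0=0$. We bound the terms of the difference.

First, $|Y_0(F_n(z))|\le V(x)b_n=O(\varepsilon(n))$. By \eqref{last}, the final term contributes $O(\e^{-c_1n})$. This is $O(\varepsilon(n))$, because of the summand $j=0$ in \eqref{defeps}.

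Split the sum at $k_n=\lceil(2/\kappa)\log n\rceil$. If $k\ge k_n$, then $n-k-1\le\e^{\kappa k/2}$. By \eqref{late} and the Cauchy--Schwarz inequality, these indices contribute
\[
O\Big(\sum_{k=k_n}^{n-2}\e^{-c_1k}b_{n-k-1}\Big)=O\Big(\Big(\sum_{k=k_n}^{n-2}\e^{-c_1k}b_{n-k-1}^2\Big)^{1/2}\Big)=O(\varepsilon(n)).
\]
For the indices $k<k_n$, apply Lemma \ref{lsum} with $i=n$, separately to $\xi$ and to $\eta$. Their contribution is
\[
O\Big(\sqrt{\log n}\,\Big(\sum_{k<k_n}b_{n-k-1}^2\Big)^{1/2}\Big).
\]
This is also $O(\varepsilon(n))$, since $n\e^{-c_0(k+1)}\ge\e^{-c_0}$ for $k<k_n$. All the bounds are uniform in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
Repeat the preceding argument with $J$ replaced by a single point with $s=0$, and with $F_j=S_jf$. The last term of \eqref{telescope} is now $\xi_{n-1}(1,f)$, which is covered by Proposition \ref{pcouple}. Proposition \ref{posc} is not used, so no regularity is needed.
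\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(iii)]
For $t=n+s$, $z=(s,a)$ and integers $N>n\ge1$,
\begin{equation}\label{backward}
Y_t(g_a)-Y_N(g_{a,t-N})=\xi_{n-1}(1+s,g_a)-\sum_{k=n-1}^{N-1}\xi_k\big(1,F^-_{k+1-n}(z)\big),
\end{equation}
and the same holds for $G$ and $\eta$. The Gaussian series has independent symmetric terms in $C(J)$. It is Cauchy in $L^2$ by Lemma \ref{lsum}, because $\sum_j(b_j^-)^2<\infty$. By L\'evy's inequality it converges uniformly on $J$, almost surely.

The sequence $(b_j^-)$ is bounded, and $k+1-n\le\e^{\kappa k/2}$ for large $k$. So \eqref{late} shows that $\sum_{k\ge n-1}D_k(1,F^-_{k+1-n}(z))$ converges uniformly, with sum $O(\e^{-c_1n})$. Hence the series for $\xi$ converges as well. The same argument, started at $k=1$, gives the limits for $t<1$. The estimate in (iii) now follows from \eqref{last} and \eqref{backward}.

Finally, $w\mapsto G_w(g_{a,t-w})$ is a martingale that is bounded in $L^2$. Therefore, for $t,t'\ge0$,
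\[
U_{t+t'}(a)=\eta_t(t',g_a)-\lim_{w\to\infty}\eta_t(t'+w,g_{a,-w})\qquad\text{in }L^2.
\]
By \eqref{indep}, the joint law of these variables does not depend on $t$. Thus $U$ is stationary.
\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{S4}

Since $G$ is symmetric, it is enough to treat the upper limits.

\subsection{The general law}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $Z_t=G_t(f)/\sigma(t)$ for $t\ge t_0$. Suppose first that $\varepsilon=O(\sigma)$. Fix an integer $s\ge t_0$. By \eqref{indep} and \eqref{defeps}, as $n\to\infty$,
\[
|\E[G_s(f)G_n(f)]|=|\E[G_s(f)G_s(S_{n-s}f)]|\le C_sb_{n-s}\le C_s\frac{\varepsilon(n)}{\sqrt{\log n}}=o(\sigma(n)).
\]
So some subsequence of $(Z_n)$ has all its correlations at most $1/2$. By (G2), $m(t)\to\infty$, and hence $\varepsilon=o(\sigma m)$.

Now assume only that $\varepsilon=o(\sigma m)$. If $m$ were bounded, then $\varepsilon=O(\sigma)$, and the preceding argument would give a contradiction. So $m(t)\to\infty$. By Theorem \ref{t1}, it suffices to prove that $\limsup Z_t/m(t)=1$ almost surely.

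Let $M_t=\sup_{t_0\le s\le t}Z_s$, and let $t_j=\inf\{t:m(t)\ge j\}$ for $j\ge1$. In continuous time $m$ is continuous. In discrete time its increments are at most $\E(Z_{n+1}-Z_n)^+\le1$. In both cases $j\le m(t_j)\le j+1$. By (G1) and the Borel--Cantelli lemma, $|M_{t_j}-m(t_j)|\le2\sqrt{\log j}$ for all large $j$. Since $M$ and $m$ are monotone, $M_t/m(t)\to1$ almost surely. This gives $\limsup Z_t/m(t)\le1$.

Let $s_t\le t$ be a time at which $M_t$ is attained. Then $s_t\to\infty$, and $Z_{s_t}/m(s_t)\ge M_t/m(t)$ for large $t$. This gives the reverse inequality.
\end{proof}

\subsection{The classical normalisations}

\begin{lemma}\label{lgauss}
\begin{description}
\item[(i)] For each $n$, let $M_n$ be the supremum of the absolute value of a bounded separable centred Gaussian process with variances at most $\sigma_n^2$. Then almost surely $M_n\le\E M_n+(1+o(1))\sigma_n\sqrt{2\log n}$.
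\item[(ii)] Let $(Z_n)$ be a centred Gaussian sequence with $\Var Z_n\to\varsigma^2$ and $\sup_n|\E[Z_nZ_{n+k}]|\to0$ as $k\to\infty$. Then almost surely $\limsup Z_n/\sqrt{2\log n}=\varsigma$.
\end{description}
\end{lemma}

\begin{proof}
Part (i) and the upper bound in (ii) follow from (G1) and the Borel--Cantelli lemma. Only the lower bound for $\varsigma>0$ needs an argument; for $\varsigma=0$, apply (i) to $|Z_n|$. Let $0<2\delta<\varsigma^2$. If $k$ is large, any two distinct large multiples $n,n'$ of $k$ satisfy $\E(Z_n-Z_{n'})^2\ge2(\varsigma^2-2\delta)$. By (G2),
\[
\E\max_{2^i\le n<2^{i+1}}Z_n\ge(1-o(1))\sqrt{2(\varsigma^2-2\delta)\log2^i}.
\]
By (G1), these maxima are almost surely within $O(\sqrt{\log i})$ of their means. Let $\delta\downarrow0$.
\end{proof}

The Gaussian form of \eqref{telescope}, together with Lemmas \ref{lG} and \ref{lsum}, gives for every regular family
\begin{equation}\label{unitsup}
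\E\sup_{n\le t\le n+1}\ \sup_{a\in I}|G_t(f_a)|\le C\Big(\sum_{j=0}^nb_j^2\Big)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}(i)]
Put $Z_t(a)=G_t(f_a)+U_t(a)$. By Theorem \ref{t1} and \eqref{epscases},
\[
Y_t(h_a)-H_t(a)=\sqrt WZ_t(a)+o(\sqrt{\log t}),
\]
uniformly in $a$. The two terms of $Z_t(a)$ are independent by \eqref{indep}. So $\Var Z_t(a)$ increases to $\varsigma(a)^2$. By \eqref{unitsup} and the stationarity of $U$, the expected supremum of $|Z|$ over $[n,n+1]\times I$ is bounded in $n$. Lemma \ref{lgauss}(i) now gives both upper bounds.

For the lower bounds, fix $a$. Put $h^j=S_jf_a$ for $j\ge0$ and $h^j=-g_{a,j}$ for $j<0$. Then $Z_n(a)=\sum_{k\ge0}\eta_k(1,h^{n-k-1})$, and $\sum_j\|h^j\|^2<\infty$. Hence
\[
\sup_n|\E[Z_n(a)Z_{n+k}(a)]|\le C\sum_{j\in\mathbb Z}\|h^j\|\,\|h^{j+k}\|\longrightarrow0\qquad(k\to\infty).
\]
Lemma \ref{lgauss}(ii) gives the lower bound for this $a$. For the uniform statement, apply it along a sequence of parameters on which $\varsigma(a)$ tends to its supremum.
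\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
The function $h$ is regular with $b_j=O(j^r)$, so $\varepsilon(t)=O(t^r\log t)$. It therefore suffices to prove the law for $G_t(h)$.

We have $\Var\,G_n(h)=\sum_{j<n}\Var\,G_1(S_jh)$. The summand equals $j^{2r}$ times a trigonometric polynomial in $j$, plus $O(j^{2r-1})$. Since the variance is monotone in time, $\rho^2$ exists.

For $n\le t<n+1$, write $G_t(h)=\sum_{k<n}\eta_k(1,S_{t-k-1}h)+\eta_n(t-n,h)$. The function $S_{t-k-1}h$ is a finite sum of terms $t^i\e^{\ii\omega t}k^j\e^{-\ii\omega k}h_{i,j,\omega}$, with $i+j\le r$ and fixed functions $h_{i,j,\omega}$. Apply Doob's inequality to each martingale $\sum_{k<n}k^j\e^{-\ii\omega k}\eta_k(1,h_{i,j,\omega})$. Also, $\E\max_{n\le T}\sup_{s\le1}|\eta_n(s,h)|\le C\sqrt T$. Together these give
\[
\E\sup_{t\le T}|G_t(h)|\le CT^{r+1/2}\qquad(T\ge1).
\]
Use Lemma \ref{lgauss}(i) along $T=(1+\delta)^n$ and let $\delta\downarrow0$. This proves the upper bound.

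For integers $1\le n\le n'$, we have $\Var\,G_n(S_{n'-n}h)\le Cn(n')^{2r}$. By \eqref{indep}, $|\E[G_n(h)G_{n'}(h)]|\le Cn^{r+1}(n')^r$. So the variables $Z_i=2^{-i(r+1/2)}G_{2^i}(h)$ satisfy $|\E[Z_iZ_{i+k}]|\le C2^{-k/2}$. Lemma \ref{lgauss}(ii) gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{S5}

\subsection{The transport model}

Take $V=1$. Let $\tp$ be the product of $\varrho$ and the uniform law on the circle. Then $T_t1=\e^{2t}$, and $T_tg(v,y)=\e^tg(v,y+vt)$ whenever $\langle g,\tp\rangle=0$. So (H1) holds with $\lambda=2$ and $\varphi=1$, and (H2) holds by Proposition \ref{pA}.

We have $S_tf(v,y)=\cos(y+vt)$. Hence $f$ is regular, $b_j=O(1)$ and $\varepsilon(t)=O(\log t)$. For centred $g$, we have $\vartheta[g]=2g^2$, and \eqref{varG} gives $\Var\,G_t(g)=2t\langle g^2,\tp\rangle$. Thus $\sigma(t)^2=t$, and Theorem \ref{t2} applies for every $\varrho$, with $t_0=1$. By polarisation and \eqref{indep}, the process $Z_t=G_t(f)/\sqrt t$ satisfies
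\begin{equation}\label{corr}
\E[Z_sZ_t]=\sqrt{s/t}\int\cos\big(v(t-s)\big)\,\varrho(\ud v),\qquad1\le s\le t.
\end{equation}

If $\varrho$ is uniform, then $Z_1,Z_2,\dots$ are independent. By Lemma \ref{lgauss} and \eqref{unitsup}, $\limsup Z_t/\sqrt{2\log t}=1$ almost surely. Theorem \ref{t1} gives the first claim.

Now let $\alpha\in(0,1/2)$ and $N_j=2^{2^j}$. Let $\varrho_j$ be uniform on $\{2\pi k/N_j:0\le k<N_j\}$. Take $\varrho=\sum_{j\ge1}w_j\varrho_j$, with weights $w_j$ proportional to $2^{-j(1-2\alpha)}$. By \eqref{corr}, $Z$ has the law of $\sum_j\sqrt{w_j}Z^j$, where the $Z^j$ are independent and $Z^j$ corresponds to $\varrho_j$.

The variables $Z^j_1,\dots,Z^j_{N_j}$ are independent. If $N_j\le t<N_{j+1}$, Jensen's inequality therefore gives
\[
m(t)\ge\sqrt{w_j}\,\E\max_{1\le n\le N_j}Z^j_n\ge c\sqrt{w_j\log N_j}\ge c(\log t)^\alpha.
\]
For the upper bound, \eqref{corr} yields
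\[
\E(Z^j_s-Z^j_{s'})^2\le|\log(s'/s)|+C\,\mathrm{dist}(s'-s,N_j\mathbb Z)^2.
\]
So, for $t\ge3$ and $\delta\le1$, the interval $[1,t]$ is covered by $C\delta^{-3}(N_j\wedge t)\log t$ balls of radius $\delta$ in the $L^2$ metric of $Z^j$. Dudley's entropy bound gives, for large $t$,
\[
m(t)\le C\sum_j\sqrt{w_j}\Big(\sqrt{2^j\wedge\log t}+\sqrt{\log\log t}\Big)\le C(\log t)^\alpha.
\]
Theorem \ref{t2} completes the proof of (i). \qed

\subsection{The catalytic model}

\emph{Step 1: the assumptions.} Let
\[
\mathcal Lg(y)=\tfrac12\big(g(y+1)+g(y-1)\big)-g(y)+\tfrac341_{\{y=0\}}g(y).
\]
Then $T_t=\e^{t/4}\e^{t\mathcal L}$, and $\mathcal L\varphi=\varphi/4$ for $\varphi(y)=2^{-|y|}$. So $\lambda=1/2$, $S_t=\e^{t\mathcal L}$ and $\tp(\{y\})=\frac352^{-|y|}$. In particular $\langle1,\tp\rangle=\frac95$.

Take $V(y)=(1+|y|)^3$ and $p=3$. The operator $\mathcal L$ is bounded on $B_V$. The operator $\mathcal L^\varphi g=\varphi^{-1}(\mathcal L-\frac14)(\varphi g)$ generates an irreducible birth and death chain with invariant law $\varphi\tp$. Since $\mathcal LV^3/V^3\to0$ at infinity, the function $\Lambda=V^3/\varphi$ satisfies $\mathcal L^\varphi\Lambda\le-\Lambda/8$ outside a finite set. By \cite[Theorem 6.1]{MT}, the chain is exponentially ergodic in the $\Lambda$-weighted norm. This is (H1). The total number of births and jumps up to time $T$ has moments of all orders, bounded uniformly in the starting point. This gives (H2).

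\emph{Step 2: the orbit.} Put $f=1-\frac95\varphi$. For $\omega\in[0,\pi]$, define, by continuity at the endpoints,
\[
e_\omega(y)=\cos(\omega y)-\frac34\,\frac{\sin(\omega|y|)}{\sin\omega},\qquad w(\omega)=-\frac3{4\pi}\cdot\frac{1+\cos\omega}{\frac9{16}+\sin^2\omega}.
\]
Then $\mathcal Le_\omega=(\cos\omega-1)e_\omega$ and $e_0(y)=1-\frac34|y|$. The ratio of sines is a sum of $|y|$ terms $\cos n\omega$ with $|n|<|y|$. Hence $\|e_\omega\|\le1$ and $\|e_\omega-e_0\|\le C\omega^2$. We claim that
\begin{equation}\label{spectral}
f=\int_0^\pi e_\omega\,w(\omega)\,\ud\omega.
\end{equation}
Expanding the Poisson kernel with parameter $1/4$ gives
\[
I_n:=\frac3{4\pi}\int_0^\pi\frac{\cos n\omega}{\frac9{16}+\sin^2\omega}\,\ud\omega=\tfrac45\,2^{-|n|}1_{\{n\text{ even}\}}.
\]
At $y=0$ the right side of \eqref{spectral} is $-I_0-I_1=-\frac45=f(0)$. For $y\ge1$, use the identity $(1+\cos\omega)\sin(y\omega)/\sin\omega=\cos y\omega+\sum_{|n|<y}\cos n\omega$. The right side becomes
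\[
-I_y-\tfrac12(I_{y+1}+I_{y-1})+\tfrac34\Big(I_y+\sum_{|n|<y}I_n\Big).
\]
This equals $1-\frac952^{-y}$ for both parities of $y$, which proves \eqref{spectral}.

It follows that $S_tf=\int_0^\pi\e^{-t(1-\cos\omega)}e_\omega w(\omega)\,\ud\omega$. Since $w(0)=-8/(3\pi)$, Laplace's method gives
\[
S_tf=-\sqrt{\frac{32}{9\pi t}}\;e_0+O(t^{-3/2})\qquad\text{in }B_V.
\]
Thus $f$ is regular with $\theta=1$ and $b_j=O(j^{-1/2})$, and $\varepsilon(t)\to0$. By Theorem \ref{t3}(i) for $\varphi$, we have $\e^{t/4}(W_t-W)=O(\sqrt{\log t})$. So Theorem \ref{t1} gives
\begin{equation}\label{reduce}
\e^{-t/4}\big(\langle1,X_t\rangle-\tfrac95W\e^{t/2}\big)=\sqrt W\,G_t(f)+O(\sqrt{\log t})\qquad\text{a.s.}
\end{equation}

\emph{Step 3: the Gaussian process is logarithmically correlated.} Let $|g|_\vartheta^2=\langle\vartheta[g],\tp\rangle=2\langle\beta g^2,\tp\rangle$. Then
\[
|e_0|_\vartheta^2=\tfrac65+\tfrac35\sum_{y\ge1}2^{-y}\big(1-\tfrac34y\big)^2=\tfrac65+\tfrac35\cdot\tfrac{11}8=\tfrac{81}{40}.
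\]
Hence $|S_tf|_\vartheta^2=v/t+O(t^{-2})$, where $v=\frac{36}{5\pi}$. By \eqref{varG}, $\sigma(t)^2=v\log t+O(1)$. Lemma \ref{lgauss}(i) and \eqref{unitsup} give $\limsup|G_t(f)|/\log t\le\sqrt{2v}$.

For the lower bound, let $1\le r\le s$. By \eqref{indep} and \eqref{varG},
\begin{align}
\E\big(G_{s+r}(f)-G_s(f)\big)^2&=\sigma(r)^2+\Var\,G_s(S_rf-f)\nonumber\\
&\ge v\log r-C+\int_1^r\big(|S_tf|_\vartheta^2-2|S_tf|_\vartheta|S_{t+r}f|_\vartheta\big)\,\ud t\ \ge\ 2v\log r-C_1.\label{logcorr}
\end{align}
Fix a large integer $M$, and let $N=(2M)^L$. Consider the times
\[
N+\sum_{i=1}^{L-1}d_i(2M)^i\in[N,2N],\qquad d_i\in\{0,\dots,M-1\}.
\]
If the highest digit in which two such times differ is the $i$-th, they are at least $(2M)^i/2$ apart. By \eqref{logcorr}, the variance of the corresponding increment is at least $2iv_M$, where $v_M=v\log(2M)-C_2$ and $C_2$ does not depend on $M$. Now $2iv_M$ is exactly the variance of the increment between the corresponding leaves of a branching random walk on the $M$-ary tree of depth $L-1$ with $N(0,v_M)$ steps. Following the largest step at each level, and using (G2), we get
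\[
\E\max_{N\le t\le2N}G_t(f)\ge(L-1)\sqrt{v_M}\,\mu_M.
\]
Here $\mu_M\sim\sqrt{2\log M}$ is the expected maximum of $M$ independent standard Gaussian variables. By (G1), these maxima are almost surely within $O(\sqrt{L\log L})$ of their means. Let $L\to\infty$ and then $M\to\infty$. We obtain $\limsup G_t(f)/\log t\ge\sqrt{2v}$. Together with \eqref{reduce} and the symmetry of $G$, this proves (ii). \qed

\begin{remark}
Increase the branching rate at every site by $\delta\in(0,4)$. Then $S_t=\e^{\delta t/2}\e^{t\mathcal L}$, and the continuous spectrum crosses the critical line at the point $\omega_c$ with $1-\cos\omega_c=\delta/2$. Split \eqref{spectral} at $\omega_c$. The part over $(\omega_c,\pi)$ has a forward orbit of size $O(1/t)$, and the part over $(0,\omega_c)$ has a backward orbit of size $O(1/t)$. So Theorem \ref{t3}(i) applies to the population size, although there is no spectral gap at $\lambda/2$.
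\end{remark}

\appendix
\section{Appendix: the moment assumption}

\begin{prop}\label{pA}
Let $V=1$ and $2<p<p_0\le3$. Assume $\sup_x\mathcal E_x[N^{p_0}]<\infty$ for a BMP, and $\sup_x\int_{\nu(1)>1}\nu(1)^{p_0}\mathsf H(x,\ud\nu)<\infty$ for a superprocess. Then {\rm(H2)} holds.
\end{prop}

\begin{proof}
It suffices to treat $r=p$. For a BMP, let $\bar N_t$ count all particles born up to time $t$, including the initial one. This process dominates $\sup_{s\le t}\langle1,X_s\rangle$. It jumps at rate at most $\|\beta\|\bar N_t$, and $\mathcal E_x[(n+N)^p-n^p]\le Cn^{p-1}$ for $n\ge1$. Localisation and Gronwall's inequality give $\E\bar N_T^p\le C_T$.

For a superprocess, add the cemetery to $E$ as a trap at which $\psi=0$. This can only increase the total mass, and it makes $P_t1=1$. Then $T_t1\ge\e^{-\|\alpha\|t}$, so $\e^{\|\alpha\|t}\langle1,X_t\rangle$ is a submartingale. By Doob's inequality, it is enough to bound $\E_\mu\langle1,X_T\rangle^p$ for $\langle1,\mu\rangle\le1$.

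Let $u_t$ solve \eqref{cumulant} with $f$ equal to a constant $y\in(0,1]$. It has a canonical representation \cite[Chapter 2]{Li}
\[
u_t(x)=y\Lambda_t(x)+\int\big(1-\e^{-y\nu(1)}\big)L_t(x,\ud\nu).
\]
Put $w^{(k)}_t=(-1)^{k-1}\partial_y^ku_t\ge0$. For $t\le T$, the functions $w^{(1)}_t$ and $w^{(2)}_t$ are bounded by the mean and variance of the total mass, which are uniformly bounded. Moreover $w^{(3)}_t\le C/y$, and $u_t\ge yw^{(1)}_t$ by concavity.

Differentiate \eqref{cumulant} three times in $y$. The terms that are linear in $w^{(3)}$ are bounded by $C\|w^{(3)}\|$. The terms containing products of $w^{(1)}$ and $w^{(2)}$ are bounded by $C$. The remaining term is
\[
\int\nu(w^{(1)})^3\e^{-\nu(u)}\,\mathsf H(x,\ud\nu)\le\int\nu(w^{(1)})^3\e^{-y\nu(w^{(1)})}\,\mathsf H(x,\ud\nu)\le Cy^{p_0-3}.
\]
Gronwall's inequality gives
\[
w_T^{(3)}(x)=\int\nu(1)^3\e^{-y\nu(1)}L_T(x,\ud\nu)\le Cy^{p_0-3}.
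\]
Multiply by $y^{2-p}$ and integrate over $(0,1)$. This yields $\sup_x\int_{\nu(1)>1}\nu(1)^pL_T(x,\ud\nu)<\infty$.

Under $\pp_\mu$, the variable $\langle1,X_T\rangle$ is infinitely divisible. Its mean, its variance and the $p$-th moment of its L\'evy measure are bounded uniformly over $\langle1,\mu\rangle\le1$. By Rosenthal's inequality, so is its $p$-th moment.
\end{proof}

\end{document}
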